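\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Exact spectra of deterministic scale-free networks with an arbitrary bipartite seed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the deterministic scale-free network of Barab\'asi, Ravasz and Vicsek, and its extension in which the three-node seed is replaced by any connected bipartite graph.
We first obtain all eigenvalues and an orthonormal basis of eigenvectors of the adjacency matrix, for every seed and every generation.
Second, for the original network we prove the two factorizations of the characteristic polynomial conjectured by Iguchi and Yamada. We show that no further factorization over the rationals exists, and we determine the Galois groups of the factors over $\Q(\sqrt2)$.
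Third, we prove that the density of states converges exponentially fast to a limit supported on the whole real line. The limit is pure point exactly when the seed has a zero mode, and it is singular continuous for some other seeds.
Fourth, we find the exact tail exponents $\kappa$ of the eigenvalues and $\alpha$ of the degrees. The rule $\kappa=2\alpha$ of random networks holds if and only if the seed is a star or has exactly one cycle.
Finally, we determine the maximum eigenvalue up to an exponentially small error. In the original network it is asymptotic to $C\,2^{n/2}$ with $C=1.682\cdots$, and its eigenvector keeps more than $32\%$ of its weight on one node.
\end{abstract}

\maketitle

\section{Introduction}

In a scale-free network (SFN) the fraction of nodes with degree larger than $t$ decays as a power $t^{-\alpha}$\cite{AB}.
The fraction of eigenvalues of the adjacency matrix larger than $t$ is also found to decay as a power, $t^{-\kappa}$\cite{FDBV,GKK}.
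In uncorrelated random SFNs the two exponents are tied by
\begin{equation}
\kappa=2\alpha, \label{rule}
\end{equation}
because a node of large degree $k$ produces an eigenvalue near $\sqrt k$\cite{MP,CLV,DGMS}.
A departure from this rule has been seen numerically in a pseudofractal graph (see Ref.~\cite{DGMS}).
To decide such questions one needs models that can be solved.

Barab\'asi, Ravasz and Vicsek (BRV) introduced a deterministic SFN (DSFN) with $3^n$ nodes in its $n$-th generation\cite{BRV}.
Iguchi and Yamada\cite{IY} computed its characteristic polynomial $D_n(\lambda)$ for $n\le4$ and its spectrum numerically for $n\le 8$. They counted the zero modes and proved bounds on the maximum eigenvalue $\lambda_{max}$, the best of which differ by a factor of order $\sqrt n$.
They left three conjectures:
(1) the factor $f_n$ that first appears in $D_n$ splits in two when $n$ is even;
(2) $D_n=\lambda^{3^{n-1}}f_1^{3^{n-2}}\cdots f_{n-2}^3f_{n-1}f_n$;
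(3) $\lambda_{max}$ grows as $2^{n/2}$.

Later work solved first-passage problems on this network\cite{AgB}.
Komj\'athy and Simon\cite{KS} extended the construction to an arbitrary bipartite seed. They studied distances and, under a regularity assumption, degrees.
On the spectral side, the closest results concern trees.
Barri\`ere, Comellas, Dalf\'o and Fiol\cite{BCDF} obtained the spectrum of the binomial tree by inverting the map $x-1/x$. Qi {\it et al.}\cite{Qi} treated a family of recursive trees with maps of the form $x-c/x$.
These are cases of spectral decimation\cite{RT}, and the function $\psi$ used below is the one that occurs in Ref.~\cite{BCDF}.
Those trees, however, have exponential degree distributions.
We know of no earlier proof of the three conjectures, and of no exact spectrum for the SFNs of Ref.~\cite{KS}.

In this paper we diagonalize all the networks of Ref.~\cite{KS} at once.
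The conjectures then follow as a special case.
The general solution also shows that the BRV network is not typical: its degeneracies, its agreement with Eq.~(\ref{rule}) and its localized top state can each be destroyed by changing the seed.

Sec.~II defines the model, and Sec.~III treats its degrees.
Sec.~IV gives a recursion for the adjacency matrix, which we solve in Sec.~V.
In Secs.~VI and VII we factorize $D_n$ completely.
Sec.~VIII deals with the density of states, Sec.~IX with Eq.~(\ref{rule}), and Sec.~X with the maximum eigenvalue.
Sec.~XI concludes.

\section{Deterministic scale-free networks}

Let the seed $G$ be a connected bipartite graph with $m\ge3$ nodes and $\ell$ links.
We call its two classes the hubs $H$ and the rims $R$, and write $d_a$ for the degree of the node $a$.
Define the $m\times m$ matrix $B$ by $B_{ab}=1$ if $a\in H$ and $b\in R$ are linked, and $B_{ab}=0$ otherwise.

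The nodes of the $n$-th generation $G_n$ are the $m^n$ words $x=x_1\cdots x_n$ whose letters are nodes of $G$.
We link $x$ and $y$ when, for some $1\le k\le n$,
\begin{equation}
x_i=y_i\ \ (i\le n-k),\qquad B_{x_iy_i}=1\ \ (i>n-k), \label{link}
\end{equation}
or when the same holds with $x$ and $y$ exchanged.
This is the model of Ref.~\cite{KS} without the auxiliary loops added there.

For example, let $G$ be the star with $H=\{0\}$ and $R=\{1,2\}$.
The words with a given first letter form a copy of $G_{n-1}$.
The remaining links, those with $k=n$, join the root $0\cdots0$ to the $2^n$ words without a zero.
This is the BRV network.

\section{Exact exponent of the degrees}

Let us first find $\alpha$ for an arbitrary seed.
Put $d^H(a)=d_a$ for $a\in H$ and $d^H(a)=0$ for $a\in R$, and define $d^R$ likewise.
By Eq.~(\ref{link}),
\begin{equation}
\deg x=\sum_{k=1}^n\prod_{i>n-k}d^H(x_i)+\sum_{k=1}^n\prod_{i>n-k}d^R(x_i), \label{deg}
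\end{equation}
and only one of the two sums is nonzero.
The letters of a uniformly chosen word are independent, so we need the tail of a sum of random products.
The next lemma is a weak form of the theorem of Kesten and Goldie\cite{Kesten,Goldie}.
We include a proof because we must allow lattice distributions.

\begin{lemma}
Let $M,M_1,M_2,\dots$ be independent and identically distributed, with finitely many nonnegative values.
Suppose that $p=\Prob(M>0)<1$ and that the largest value $M_*$ exceeds $1$.
Then there is $\kappa>0$ such that $\E M^s-1$ has the sign of $s-\kappa$ for all $s>0$.
With $P_k=M_1\cdots M_k$, there are $c_1,c_2>0$ such that for $t\ge1$
$$c_1t^{-\kappa}\le\Prob\Big(\sup_{k\ge1}P_k>t\Big)\le\Prob\Big(\sum_{k\ge1}P_k>t\Big)\le c_2t^{-\kappa}.$$
\end{lemma}

{\it Proof.}
The function $\E M^s$ is strictly convex. It tends to $p<1$ as $s\to0$ and to infinity as $s\to\infty$. This gives $\kappa$.

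The martingale $P_k^\kappa$ starts at $P_0=1$ and is eventually zero.
Stopped at the first time $\tau$ with $P_\tau>t$, it is bounded by $(M_*t)^\kappa$.
Hence $1\le(M_*t)^\kappa\Prob(\tau<\infty)$, which is the lower bound.

For the upper bound, let $\zeta$ be the number of $M_k$ before the first zero. Put $Y_0=0$ and $Y_k=M_k(1+Y_{k-1})$.
Reversing the order of $M_1,\dots,M_\zeta$ shows that $Y_\zeta$ has the law of $\sum_kP_k$.
Choose $\beta$ with $\max(0,\kappa-1)<\beta<\kappa$, and put $\Phi(y)=y^\kappa+y^\beta+c_2$. Then
\begin{multline*}
\E[\Phi(M(1+y));M>0]-\Phi(y)=-(1-p)c_2\\
+\big[(1+y)^\kappa-y^\kappa+(1+y)^\beta\,\E M^\beta-y^\beta\big].
\end{multline*}
The bracket is bounded above for $y\ge0$, because $\E M^\beta<1$ and $\beta>\kappa-1$.
For large $c_2$, therefore, $\Phi(Y_k)1_{\{k\le\zeta\}}$ is a nonnegative supermartingale starting at $c_2$.
The maximal inequality gives $\Prob(Y_\zeta>t)\le c_2t^{-\kappa}$. $\square$

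We apply the lemma to the two sums in Eq.~(\ref{deg}), reading the word from its last letter.
The exponents $\alpha_H$ and $\alpha_R$ are given by
\begin{equation}
\sum_{a\in H}d_a^{\,\alpha_H}=m,\qquad \sum_{a\in R}d_a^{\,\alpha_R}=m. \label{alpha}
\end{equation}
If all degrees in one class equal $1$, the corresponding sum has a geometric tail and we set its exponent to $\infty$. Since $m\ge3$, this happens for at most one class.
As $n\to\infty$, the fraction of nodes with degree larger than $t\ge1$ thus tends to a limit lying between two positive multiples of $t^{-\alpha}$, where
$$\alpha=\min(\alpha_H,\alpha_R).$$
For the BRV network we recover $\alpha=\ln3/\ln2$\cite{BRV,IY}.

\section{Adjacency matrix and its symmetry}

A linked pair of words determines $k$ in Eq.~(\ref{link}), because $B$ has zero diagonal.
The adjacency matrix is therefore
$$A_n=Q_n+Q_n^t,\qquad Q_n=\sum_{k=1}^nI^{\otimes(n-k)}\otimes B^{\otimes k}.$$
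The usual construction from copies of $G_{n-1}$ separates the first letter of a word.
We separate the last letter instead, and obtain
\begin{equation}
Q_n=(I+Q_{n-1})\otimes B,\qquad Q_0=0. \label{Q}
\end{equation}

Call a word a hub or a rim according to its last letter, and regard the empty word as a hub.
Every vector splits into its hub and rim parts, $u=u_H+u_R$, with $Q_nu_H=0$ and $Q_n^tu_R=0$.
The equation $A_nu=\lambda u$ is equivalent to
\begin{equation}
Q_nu_R=\lambda u_H,\qquad Q_n^tu_H=\lambda u_R. \label{split}
\end{equation}
The vector $Ju=u_H-u_R$ then has eigenvalue $-\lambda$.
This is the bipartite symmetry used in Ref.~\cite{IY}.

\section{Solution of the eigenequations}

Define
$$\psi(x)=\frac{x+\sqrt{x^2+4}}{2}.$$
This is an increasing bijection from $\R$ to $(0,\infty)$, and
\begin{equation}
\psi(x)^2=1+x\psi(x),\qquad \psi(x)\psi(-x)=1. \label{psi}
\end{equation}

Let $A_{n-1}u=\lambda u$, and let $A_1e=\theta e$ be an eigenequation of the seed.
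Write $\psi=\psi(\lambda)$ and put
$$u^+=\psi u_H+u_R,\qquad u^-=u_H+\psi u_R.$$
Eqs.~(\ref{split}) and (\ref{psi}) give
\begin{align*}
(I+Q_{n-1})u^-&=(1+\lambda\psi)u_H+\psi u_R=\psi u^+,\\
(I+Q_{n-1}^t)u^+&=\psi u_H+(1+\lambda\psi)u_R=\psi u^-.
\end{align*}
Now consider
\begin{equation}
w=\sqrt{\frac{2}{1+\psi^2}}\;\big(u^+\otimes e_H+u^-\otimes e_R\big). \label{w}
\end{equation}
We have $Be_R=\theta e_H$ and $B^te_H=\theta e_R$. Eq.~(\ref{Q}) then yields $Q_nw_R=\theta\psi\,w_H$ and $Q_n^tw_H=\theta\psi\,w_R$, so that
$$A_nw=\theta\,\psi(\lambda)\,w.$$

Let us show that these vectors form a complete set.
Take $u,u'$ from an orthonormal eigenbasis of $A_{n-1}$, and $e,e'$ from one of $A_1$.
Primes here label the quantities built from $u'$ and $e'$.
Since $u_H=(u+Ju)/2$ and $u_R=(u-Ju)/2$,
$$\langle u^\pm,u'^{\pm}\rangle=\frac{\psi\psi'+1}{2}\langle u,u'\rangle\pm\frac{\psi\psi'-1}{2}\langle u,Ju'\rangle.$$
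The last term always vanishes: $\langle u,Ju'\rangle\ne0$ forces $\lambda'=-\lambda$, and then $\psi\psi'=1$.
It follows that $\langle w,w'\rangle=\langle u,u'\rangle\langle e,e'\rangle$.
The $m^n$ vectors of Eq.~(\ref{w}) are thus orthonormal.
Induction from the $1\times1$ matrix $A_0=0$ proves our main theorem.

\begin{theorem}
Let $e_1,\dots,e_m$ be an orthonormal eigenbasis of the seed, with eigenvalues $\theta_1,\dots,\theta_m$.
For each sequence $(i_1,\dots,i_n)$ in $\{1,\dots,m\}$ put
\begin{equation}
\lambda_0=0,\qquad \lambda_k=\theta_{i_k}\psi(\lambda_{k-1}). \label{main}
\end{equation}
The $m^n$ numbers $\lambda_n$ are the eigenvalues of $A_n$, with multiplicity.
A corresponding orthonormal eigenbasis is
\begin{equation}
w(x)=\prod_{k=1}^n\frac{\sqrt2\;\psi(\lambda_{k-1})^{\epsilon_k}}{\sqrt{1+\psi(\lambda_{k-1})^2}}\;e_{i_k}(x_k), \label{vec}
\end{equation}
where $\epsilon_k=1$ if $k\ge2$ and $x_{k-1},x_k$ lie in the same class, and $\epsilon_k=0$ otherwise.
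\end{theorem}

From now on $r$ denotes the number of positive $\theta_i$, and $\sigma$ the largest of them.
We have $r\le m/2$, and $\sigma\ge\sqrt2$ because $G$ contains a path of three nodes.
By Eq.~(\ref{main}), $A_n$ has exactly $(m-2r)m^{n-1}$ zero modes.

The BRV seed has eigenvalues $0,\pm\sqrt2$.
For $n=2$ the theorem gives $0$ three times, $\pm\sqrt2$ and $\pm(\sqrt3\pm1)$, in agreement with Ref.~\cite{IY}.
The proof also applies when the seed is a single link. That case is the binomial tree of Ref.~\cite{BCDF}.

\section{Factorization of $D_n(\lambda)$}

Let the seed be the star with one hub and $q\ge2$ rims.
Its eigenvalues are $\pm\sigma=\pm\sqrt q$, and $0$ with multiplicity $q-1$.
We use the odd map
\begin{equation}
T(x)=\frac x\sigma-\frac\sigma x,\qquad T(\pm\sigma\psi(x))=\pm x. \label{T}
\end{equation}
Every real number has two distinct real preimages under $T$.
Hence $Z_j=T^{-j}(0)$ is a symmetric set of $2^j$ real numbers, and $Z_{j+1}=\{\pm\sigma\psi(x):x\in Z_j\}$.
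These sets are disjoint, because $T(0)=T(\infty)=\infty$.

Define monic integer polynomials by $f_0=\lambda$, $g_0=1$ and
\begin{equation}
f_{j+1}=f_j^2-q^{j+1}g_j^2,\qquad g_{j+1}=f_jg_j. \label{f}
\end{equation}
By induction, $\deg f_j=2^j$, $\deg g_j=2^j-1$ and
\begin{equation}
T^j(\lambda)=\frac{f_j(\lambda)}{\sigma^jg_j(\lambda)}. \label{Tj}
\end{equation}
So the roots of $f_j$ are exactly the points of $Z_j$.

Now sort the sequences in Theorem 1 by their last vanishing $\theta_{i_k}$.
If it is followed by $j\le n-1$ nonzero terms, then $\lambda_{n-j}=0$, and the $2^j$ choices of signs give each point of $Z_j$ once.
The first $n-j$ indices can be chosen in $(q-1)(q+1)^{n-j-1}$ ways.
The sequences with no vanishing term give each point of $Z_n$ once.
Together with Eq.~(\ref{f}), this proves the following.

\begin{theorem}
For the star seed with $q$ rims,
$$D_n(\lambda)=\det(\lambda I-A_n)=f_n\prod_{j=0}^{n-1}f_j^{\,(q-1)(q+1)^{n-j-1}}.$$
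The $f_j$ have simple roots and are pairwise coprime.
Moreover, for $n\ge1$,
$$f_n=h_n^+h_n^-,\qquad h_n^\pm=f_{n-1}\mp q^{n/2}g_{n-1}.$$
\end{theorem}

For $q=2$ the first formula is Conjecture 2 of Ref.~\cite{IY}, and coprimality shows that its exponents are the exact degeneracies.
For even $n$ the $h_n^\pm$ have integer coefficients and degree $2^{n-1}$, which gives the splitting in Conjecture 1.
For instance, Eq.~(\ref{f}) gives $f_1=\lambda^2-2$, $f_2=\lambda^4-8\lambda^2+4$ and
$$f_3=\lambda^8-24\lambda^6+104\lambda^4-96\lambda^2+16,$$
and $f_3\mp4\lambda f_1f_2$ are the two factors of $f_4$ listed there.

The interlacing described in Ref.~\cite{IY} also follows.
The $2^n-1$ points of $Z_0\cup\dots\cup Z_{n-1}$ cut the line into $2^n$ intervals.
On each of them $T^n$ is strictly increasing, so each contains exactly one of the $2^n$ points of $Z_n$.

\section{Irreducibility of the polynomials}

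Let us next ask whether these factors split further in the BRV network, $q=2$.
We use the method of Odoni\cite{Odoni} and Stoll\cite{Stoll} for iterated quadratic polynomials.
Jones and Manes\cite{JM} extended it to the maps $k(x^2+b)/x$, a family that contains $T$.
The use of coprimality along the critical orbit, and of congruences modulo small primes such as $7$, follows their work.
We give a direct argument for the present map.

Put $K=\Q(\sqrt2)$.
By Eq.~(\ref{Tj}), the roots of $h_k^+$ form the set $V_k=T^{-(k-1)}(\sqrt2)$, and those of $h_k^-$ form $-V_k$.
The sets $V_1,\dots,V_n$ are the levels of a binary tree, in which the children $x',x''$ of $x$ solve
$$z^2-\sqrt2\,xz-2=0.$$
The automorphism group $W_n$ of this tree has order $2^{2^{n-1}-1}$.
Since $T$ is defined over $K$, the Galois group $\Gamma_n$ of $h_n^+$ over $K$ is a subgroup of $W_n$.

For $1\le k<n$ and $\gamma\in W_n$, let $\chi_k(\gamma)$ be the sign of the permutation that $\gamma$ induces on $V_{k+1}$.
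The group $W_n$ is generated by the exchanges of the two subtrees below a node, and exchanges at the same level are conjugate.
An exchange below a node of $V_k$ has $\chi_k=-1$ and $\chi_j=1$ for $j\ne k$.
Hence every homomorphism $W_n\to\{\pm1\}$ is a product of some of the $\chi_k$.

Put $\delta_k=\prod_{x\in V_k}(x'-x'')$.
Each $\gamma\in\Gamma_n$ satisfies $\gamma(\delta_k)=\chi_k(\gamma)\delta_k$.
A proper subgroup of a finite $2$-group lies in a subgroup of index two.
So if $\Gamma_n\ne W_n$, some nonempty product of distinct $\delta_k$ lies in $K$.
We now exclude this.

We have $(x'-x'')^2=2(x^2+4)$ and $f_k=\prod_{x\in V_k}(\lambda^2-x^2)$. Therefore
$$\delta_k^2=2^{2^{k-1}}|f_k(2i)|=2^{2^k}a_k,$$
where the second equality defines $a_k$.
For $k\ge1$ the number $f_k(2i)$ is real and $g_k(2i)$ is purely imaginary, with $|g_k(2i)|=2^{2^{k-1}}a_1\cdots a_{k-1}$.
With $b_k=2^{k+1}(a_1\cdots a_{k-1})^2$, Eq.~(\ref{f}) becomes
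\begin{equation}
a_{k+1}=a_k^2+b_k,\qquad b_{k+1}=2a_k^2b_k, \label{ab}
\end{equation}
starting from $a_1=3$ and $b_1=4$. Thus $a_k=3,13,241,\dots$.

By induction from Eq.~(\ref{ab}), $a_k$ is an odd integer coprime to $b_k$.
Since $a_1\cdots a_{k-1}$ divides $b_k$, the $a_k$ are pairwise coprime.

Next, $b_k\equiv2a_k^2\not\equiv0\pmod7$ for all $k$.
This is true for $k=1$.
If it is true for $k$, then $a_{k+1}\equiv3a_k^2$ and $b_{k+1}\equiv4a_k^4\equiv2a_{k+1}^2$.
Every $a_k$ is therefore $3$ times a nonzero square modulo $7$.
As $3$ is not a square modulo $7$, no $a_k$ is a square.

A nonempty product of distinct $a_k$ is consequently an odd integer that is not a square.
A rational number is a square in $K$ only if it is a rational square or twice one.
So no nonempty product of distinct $\delta_k$ lies in $K$, and $\Gamma_n=W_n$.

In particular $h_n^+$ and $h_n^-$ are irreducible over $K$.
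For odd $n$ neither has rational coefficients, so their product is irreducible over $\Q$.
We have proved the following.

\begin{theorem}
In the BRV network, $f_n$ is irreducible over $\Q$ for odd $n$.
For even $n\ge2$ its irreducible factors are $h_n^+$ and $h_n^-$.
For all $n\ge1$, the Galois group of $h_n^\pm$ over $\Q(\sqrt2)$ is the full group $W_n$.
\end{theorem}

\section{The density of states}

We return to an arbitrary seed.
Let $\mu_n$ be the probability measure giving weight $m^{-n}$ to each eigenvalue of $A_n$.
Let $\Theta$ be a uniformly chosen entry of $(\theta_1,\dots,\theta_m)$.
For a probability measure $\nu$, let $\mathcal T\nu$ be the law of $\Theta\psi(X)$, where $X$ has law $\nu$ and is independent of $\Theta$.
Theorem 1 says that $\mu_n=\mathcal T\mu_{n-1}$.
The problem is thus one of randomly iterated monotone maps, where contraction and pure-type arguments are classical\cite{DF}.

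(i) {\it Convergence.}
The measure $\mathcal T\nu$ is symmetric and gives weight $r/m$ to $(0,\infty)$. For $t>0$,
\begin{equation}
\mathcal T\nu(t,\infty)=\frac1m\sum_{\theta_i>0}\nu\Big(\frac t{\theta_i}-\frac{\theta_i}t,\infty\Big). \label{ids}
\end{equation}
Hence $\mathcal T$ contracts the uniform distance between distribution functions by the factor $r/m$.
This distance is complete.
So $\mathcal T$ has a unique fixed point $\mu$, and the distance from $\mu_n$ to $\mu$ is at most $(r/m)^n$.

(ii) {\it Support.}
Give $\R$ the metric $dx/(x^2+v)$ with $v=\sigma^2/(\sigma-1)\ge4$. Its diameter is finite.
In this metric the map $T$ of Eq.~(\ref{T}) has derivative
$$\frac{T'(x)(x^2+v)}{T(x)^2+v}=\frac{x^2/\sigma+v+\sigma v/x^2}{x^2/\sigma^2+(v-2)+\sigma^2/x^2}.$$
Comparing term by term, this is at least $L=\min\{\sigma,v/(v-2),v/\sigma\}>1$.
The two maps $\pm\sigma\psi$ therefore contract by the factor $1/L$.
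They send the support of $\mu$ into itself, and their ranges cover $\R\setminus\{0\}$.
The supremum $\delta$ of the distance from a point to the support thus obeys $\delta\le\delta/L$.
Hence $\delta=0$.

(iii) {\it Tail.}
The measure $\mu_n$ is the law of
$$X_n=\Theta_1\psi(\Theta_2\psi(\cdots\Theta_n\psi(0)\cdots)),$$
with independent copies $\Theta_k$ of $\Theta$.
Apply Lemma 1 to $M_k=\max(\Theta_k,0)$.
From $\psi(x)\le1+\max(x,0)$ we get $X_n\le\sum_kP_k$.

Conversely, let $\tau$ be the first time with $P_\tau>t$, and suppose that $\tau=k\le n$.
The argument of the $k$-th $\psi$ is independent of this event and symmetric, so it is nonnegative with probability at least $1/2$.
In that case $\psi(x)\ge\max(1,x)$ for $x\ge0$ gives $X_n\ge P_k>t$. Thus
$$\tfrac12\Prob(\tau\le n)\le\mu_n(t,\infty)\le\Prob\Big(\sum_kP_k>t\Big).$$
Letting $n\to\infty$ bounds $\mu(t,\infty)$ on both sides by Lemma 1.

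(iv) {\it Atoms.}
Suppose $m>2r$, and write $\mu=\mathcal T^n\mu$.
With probability $1-(2r/m)^n$ some $\Theta_k$ vanishes, and the outcome then lies in a finite set.
So $\mu$ is pure point.

Suppose $m=2r$.
Then $\mu\{0\}=0$.
Each nonzero point has a preimage under only $r$ of the $m$ maps $\theta_i\psi$, so the largest atom is at most half of itself.
Hence there are no atoms.
Also, $\mathcal T$ now preserves mass, absolute continuity and singularity, so it fixes both Lebesgue components of $\mu$.
By uniqueness one of them is zero.

(v) {\it Singularity.}
Let $m=2r$, and let $p_\theta=\Prob(\Theta=\theta)$.
Put
$$\eta=-\E\ln p_\Theta,\qquad \Lambda=\E\ln|\Theta|.$$
We compare entropy with contraction, as is usual for iterated function systems\cite{SSU}.
Suppose that $\mu$ has a density $\rho$.
The equation $\mu=\mathcal T\mu$ implies, for every value $\theta$ and almost every $x$,
$$\rho(\theta\psi(x))\,\frac{|\theta|\psi(x)}{\sqrt{x^2+4}}\ge p_\theta\,\rho(x),$$
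since $d\psi/dx=\psi/\sqrt{x^2+4}$.
Let $X$ have law $\mu$ and put $\tilde X=\Theta\psi(X)$.
The variables $U=\ln\rho(X)$ and $\tilde U=\ln\rho(\tilde X)$ are finite, have the same law, and satisfy
$$\tilde U-U\ge\xi\equiv\ln p_\Theta-\ln|\tilde X|+\tfrac12\ln(X^2+4).$$
By (iii), $\xi$ is integrable.
Truncate $U$ and $\tilde U$ at $\pm N$. Their difference then has mean zero and is at least $-|\xi|$.
Fatou's lemma, as $N\to\infty$, gives $\E\xi\le0$.

Since $\ln\psi$ is odd and $\mu$ is symmetric, $\E\ln|X|=\E\ln|\tilde X|=\Lambda$.
Jensen's inequality for the convex function $\ln(e^{2z}+4)$ now yields
$$0\ge\E\xi\ge-\eta+\tfrac12\ln(1+4e^{-2\Lambda}).$$
If the right side is positive, no density can exist.

We collect (i)--(v) as follows.

\begin{theorem}
The distribution function of $\mu_n$ converges uniformly, with error at most $(r/m)^n$, to that of a symmetric measure $\mu$ with support $\R$.
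For $t\ge1$, $\mu(t,\infty)$ lies between two positive multiples of $t^{-\kappa}$, where $\kappa>0$ is the solution of
\begin{equation}
\sum_{\theta_i>0}\theta_i^{\,\kappa}=m. \label{kappa}
\end{equation}
If the seed has a zero mode, $\mu$ is pure point.
Otherwise $\mu$ is either absolutely continuous or singular continuous, and it is singular continuous whenever $1+4e^{-2\Lambda}>e^{2\eta}$.
\end{theorem}

The singular continuous case does occur.
Take the complete bipartite graph with $j+j$ nodes and remove a perfect matching.
Its eigenvalues are $\pm(j-1)$, once each, and $\pm1$, each $j-1$ times.
As $j\to\infty$ we have $\Lambda\to0$ and $\eta\to\ln2$.
The two sides of the criterion tend to $5$ and $4$, so it holds for all large $j$.

For the BRV network $\kappa=2\ln3/\ln2$, and by Theorem 2 each point of $Z_j$ has weight $3^{-j-1}$.
At the largest point $t$ of $Z_j$, Eq.~(\ref{ids}) also gives $\mu(t,\infty)=3^{-j-1}$.
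The tail thus drops by a factor of two at each such point, and $t^\kappa\mu(t,\infty)$ has no limit.
In general, then, the two-sided bound in Theorem 4 cannot be replaced by an asymptotic equality.

\section{The relation between the two exponents}

We can now test Eq.~(\ref{rule}).
Suppose $\alpha=\alpha_H$; the other case is the same with $B$ and $B^t$ exchanged.
For $s>0$ put
$$F(s)=\sum_{\theta_i>0}\theta_i^{2s}={\rm tr}\,(BB^t)^s,\qquad F_H(s)=\sum_{a\in H}d_a^{\,s}.$$
By Lemma 1, $F(s)-m$ has the sign of $s-\kappa/2$, and $F_H(s)-m$ has the sign of $s-\alpha$.
Both functions equal $\ell$ at $s=1$.
Hence $\kappa/2$ and $\alpha$ are both greater than, equal to, or less than $1$ according as $\ell<m$, $\ell=m$ or $\ell>m$.

The nonzero diagonal entries of $BB^t$ are the hub degrees.
Jensen's inequality, applied to the spectral measure of each hub, gives $F(s)\ge F_H(s)$ for $s>1$ and $F(s)\le F_H(s)$ for $s<1$.
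Equality at some $s\ne1$ requires $BB^t$ to be diagonal.
Then no two hubs share a neighbor, and the connected seed is a star.
For a star with $q+1$ nodes, Eqs.~(\ref{alpha}) and (\ref{kappa}) give $\kappa/2=\alpha=\ln(q+1)/\ln q$.
Taking $s=\alpha$ in the remaining cases, we obtain the following.

\begin{theorem}
If the seed is a star or has exactly one cycle, then $\kappa=2\alpha$.
If it is any other tree, then $2<\kappa<2\alpha$.
If it has more than one cycle, then $2\alpha<\kappa<2$.
\end{theorem}

The path of four nodes is an instructive seed.
Eq.~(\ref{alpha}) reads $1+2^\alpha=4$, so it has the same degree exponent as the BRV network.
Its eigenvalues are $\pm\phi$ and $\pm1/\phi$ with $\phi=(1+\sqrt5)/2$, so
$$\kappa=\frac{\ln(2+\sqrt3)}{\ln\phi}\approx2.74,$$
against $\kappa\approx3.17$ for the BRV network.
Its density of states has no atoms, whereas that of the BRV network has nothing else.
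The degree exponent therefore determines neither the tail nor the type of the density of states.

\section{The maximum eigenvalue and its eigenvector}

Since $\psi$ is positive and increasing, Theorem 1 shows that the maximum eigenvalue is simple and obeys
$$\lambda_{max}(n)=\sigma\,\psi(\lambda_{max}(n-1)).$$
Put $s=\sigma^2$ and $y_n=\lambda_{max}(n)^2$, so that $y_0=0$ and $y_1=s$.
From $\psi(x)>x$ we have $y_{n+1}>sy_n$.
Squaring Eq.~(\ref{T}) gives
\begin{equation}
y_n=sy_{n-1}+2s-\frac{s^2}{y_n}. \label{y}
\end{equation}
With $b=2s/(s-1)$ this becomes
$$\frac{y_n+b}{s^n}=\frac{y_{n-1}+b}{s^{n-1}}-\frac{s^{2-n}}{y_n}.$$
The left side decreases to a limit $C^2$, and $C\ge1$ because $y_n\ge s^n$ for $n\ge1$.
Summing from $n+1$ to infinity,
$$y_n+b-C^2s^n=\sum_{j\ge1}\frac{s^{2-j}}{y_{n+j}}.$$
Inserting $y_{n+j}>s^jy_n$ gives the next theorem.

\begin{theorem}
For every seed and every $n\ge1$,
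$$0<\lambda_{max}(n)^2-C^2s^n+\frac{2s}{s-1}<\frac{s^2}{(s^2-1)\,y_n}\le\frac{s^{2-n}}{s^2-1},$$
where
$$C^2=\frac{2s}{s-1}-\sum_{k\ge1}\frac{s^{2-k}}{y_k}\ge1.$$
\end{theorem}

For the BRV network $s=2$, and Eq.~(\ref{y}) gives $y_1=2$, $y_2=4+2\sqrt3$, $y_3\approx18.714$, $y_4\approx41.332$ and $y_5\approx86.618$.
These reproduce the successive ratios $1.932$, $1.583$, $1.486$ and $1.447$ reported in Ref.~\cite{IY}.
Theorem 6 with $n=5$ gives $2.831<C^2<2.832$. Hence
$$\lambda_{max}(n)^2=C^2\,2^n-4+O(2^{-n}),\qquad C=1.682\cdots.$$
This proves the growth rate in Conjecture 3 and supplies its prefactor.

Let $\Delta$ be the maximum degree of the seed.
By Eq.~(\ref{deg}), the maximum degree of $G_n$ is $k_{max}=\Delta+\dots+\Delta^n$.
In the BRV network $\lambda_{max}/\sqrt{k_{max}}$ thus tends to $C/\sqrt2\approx1.19$.
A seed that is not a star properly contains a star with $\Delta$ links, so $s>\Delta$ by the Perron-Frobenius theorem.
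For such seeds the ratio diverges exponentially.

Let us finally consider the normalized eigenvector $w$ of $\lambda_{max}$.
Let $e>0$ be the normalized eigenvector of the seed for $\sigma$.
Eq.~(\ref{split}) gives $\|e_H\|=\|e_R\|$, so the numbers $2e(a)^2$ sum to $1$ over each class.
Since $\psi(\lambda_{k-1})^2=y_k/s$, Eq.~(\ref{vec}) becomes
$$w(x)^2=\prod_{k=1}^n2e(x_k)^2\,\frac{y_k^{\epsilon_k}s^{1-\epsilon_k}}{y_k+s}.$$
At the center of a star $2e(a)^2=1$.
In any other seed both classes have at least two nodes, so $\omega=\max_a2e(a)^2<1$.
As $\sum_k s/y_k$ converges, we arrive at the following.

\begin{theorem}
If the seed is a star, the weight $w(x)^2$ at the root is $\prod_{k=1}^ny_k/(y_k+s)$, which decreases to a positive limit.
For every other seed, $w(x)^2\le\omega^n$ at all nodes, with $\omega<1$.
\end{theorem}

In the BRV network the first five factors have product $0.332\cdots$.
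The product of the rest exceeds $1-\sum_{k>5}2/y_k>1-2/y_5>0.976$.
The root therefore carries weight greater than $0.32$ in every generation.
This state was regarded in Ref.~\cite{IY} as the most delocalized one.
It is indeed nonzero at every node, but a fixed part of its weight never leaves the root.

\section{Conclusions}

We have solved the eigenvalue problem of the DSFN for every connected bipartite seed.
All eigenvalues arise from the rule $\lambda\mapsto\theta\psi(\lambda)$, where $\theta$ runs over the spectrum of the seed, and the eigenvectors have the product form of Eq.~(\ref{vec}).

First, for the BRV network this establishes the factorizations and the growth rate conjectured by Iguchi and Yamada.
It also gives the complete factorization of $D_n$ over the rationals and the Galois groups of the factors over $\Q(\sqrt2)$.

Second, for every seed we have obtained the limiting density of states, its support and its tail exponent. It has atoms precisely when the seed has a zero mode.

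Third, we have classified the seeds for which $\kappa=2\alpha$, and found the direction of the inequality for all others.

Finally, we have determined the maximum eigenvalue. It is of order $\sqrt{k_{max}}$, and its eigenvector keeps a finite weight on one node, only for star seeds.

Two questions remain open.
We have proved irreducibility only for the BRV seed.
We also do not know whether some seed without zero modes, such as the path of four nodes, has an absolutely continuous density of states.

\end{document}
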